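\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Entropy growth near blow-up points in the planar\\
Keller-Segel system: A short proof by pointwise estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Consider the Neumann problem for
\[
  \left\{\,
  \begin{aligned}
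    u_t &= \Delta u-\na\cdot(u\na v),\\
    v_t &= \Delta v-v+u
  \end{aligned}
  \right.
  \tag{$\star$}
\]
in a smoothly bounded domain $\Om\subset\R^2$. Heihoff and Winkler recently found
$\delta_0=\delta_0(\Om)>0$ such that if a solution blows up at a finite time $T$ and at a point $x_0\in\bom$, then
\[
  \limsup_{t\nearrow T}\frac{1}{\ln\frac{T}{T-t}}\int_{B_R(x_0)\cap\Om}u(\cdot,t)\ln u(\cdot,t)>\delta_0
  \qquad\text{for all } R>0.
  \tag{$\star\star$}
\]
This note derives ($\star\star$) from two pointwise estimates, one for each equation in ($\star$).
They show that near $x_0$, the mass lying above the level $(T-t)^{-1/4}$ cannot remain small as $t\nearrow T$.
The argument rests on mass conservation and on the classical Gaussian bounds for the Neumann heat kernel.
It uses no energy functional and no earlier regularity criterion for ($\star$).\\[5pt]
{\bf Key words:} chemotaxis; blow-up; local regularity; heat kernel\\
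{\bf MSC 2020:} 35B44 (primary); 35B40, 35K08, 92C17 (secondary)
\end{abstract}

\section{Introduction}

The model of Keller and Segel (\cite{KS}) describes cells which diffuse and move toward a signal that they
produce themselves. In a smoothly bounded domain $\Om\subset\R^2$, its fully parabolic version reads
\begin{equation}\label{0}
  \left\{
  \begin{array}{ll}
    u_t=\Delta u-\na\cdot(u\na v), & x\in\Om,\ t\in(0,T),\\[1mm]
    v_t=\Delta v-v+u, & x\in\Om,\ t\in(0,T),\\[1mm]
    \frac{\pa u}{\pa\nu}=\frac{\pa v}{\pa\nu}=0, & x\in\pO,\ t\in(0,T),\\[1mm]
    u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om.
  \end{array}
  \right.
\end{equation}
Solutions of small mass are global and bounded (\cite{NSY}), whereas Herrero and Vel\'azquez constructed radial
solutions which collapse in finite time (\cite{HV}). Less is known about the shape of an arbitrary singularity.
Nagai, Senba and Suzuki showed that the local entropy $\int_{B_R(x_0)\cap\Om}u\ln u$ is unbounded at each blow-up
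point $x_0$, and that a point mass forms at each isolated one (\cite{NSS}). Mizoguchi and Souplet proved that near a
blow-up point, $u$ cannot stay below a small multiple of $(T-t)^{-1}$ (\cite{MS}). More recently, Heihoff and Winkler
showed that along some sequence of times the local entropy grows at least logarithmically, as it does for the
solutions from \cite{HV} (\cite[Theorem 1.3]{HW}).

\medskip\noindent
{\bf The goal: A proof without energy functionals.}\quad
The proof in \cite{HW}, which is the only one we know of, follows two localized energy functionals through three
successive localizations. To control the resulting error terms, it uses the Moser-Trudinger inequality,
localized elliptic and Gagliardo-Nirenberg estimates, and cut-off functions adapted to the boundary condition.
It arrives at a local $L\log L$ bound, which is turned into a local $L^\infty$ bound by
\cite[Proposition 4.2]{NSS}. We give an argument which needs none of these tools and leads to the
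$L^\infty$ bound directly.

\medskip\noindent
{\bf Main results.}\quad
We work with the solutions provided by the standard local theory (\cite{HoW}; see \cite[Proposition 1.1]{HW}).

\begin{prop}\label{prop0}
  Let $\Om\subset\R^2$ be a smoothly bounded domain, and assume that
  \begin{equation}\label{init}
    0\le u_0\in C^0(\bom),\quad u_0\not\equiv 0,\qquad\text{and}\qquad
    0\le v_0\in W^{1,q}(\Om)\ \text{ for some } q>2.
  \end{equation}
  Then \eqref{0} has a classical solution on a maximal interval $(0,T)$, where $T\in(0,\infty]$. It satisfies
  $u,v\in C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T))$ as well as $u>0$ and $v\ge0$ in $\Om\times(0,T)$,
  and $u$ is unbounded if $T<\infty$.
\end{prop}

\begin{defi}\label{db}
  If $T<\infty$, the {\em blow-up set} $\B$ consists of all $x_0\in\bom$ such that
  \[
    \limsup_{t\nearrow T}\|u(\cdot,t)\|_{L^\infty(B_R(x_0)\cap\Om)}=\infty\qquad\text{for all } R>0.
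  \]
\end{defi}

The theorem of Heihoff and Winkler is the following. Note that it covers boundary points, and that its constant
does not depend on the solution, not even through its mass.

\begin{theo}\label{main}
  For each smoothly bounded domain $\Om\subset\R^2$ there is $\delta_0=\delta_0(\Om)>0$ with the following
  property. If \eqref{init} holds, $T<\infty$ and $x_0\in\B$, then
  \begin{equation}\label{main1}
    \limsup_{t\nearrow T}\frac{1}{\ln\frac{T}{T-t}}\int_{B_R(x_0)\cap\Om}u(\cdot,t)\ln u(\cdot,t)>\delta_0
    \qquad\text{for all } R>0.
  \end{equation}
\end{theo}

We obtain it from a statement on the concentration of mass, in which $\xi_+:=\max\{\xi,0\}$.

\begin{prop}\label{conc}
  For each smoothly bounded domain $\Om\subset\R^2$ there is $\eps_0=\eps_0(\Om)\in(0,1)$ such that
  if \eqref{init} holds, $T<\infty$ and $x_0\in\B$, then
  \begin{equation}\label{conc1}
    \limsup_{t\nearrow T}\int_{B_R(x_0)\cap\Om}\Big(u(\cdot,t)-(T-t)^{-\frac14}\Big)_+\ge\eps_0
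    \qquad\text{for all } R>0.
  \end{equation}
\end{prop}

This also yields the $L^p$ estimates of \cite[Corollary 1.4]{HW}, now with an exponent independent of the mass.

\begin{cor}\label{cor}
  In the situation of Proposition \ref{conc}, for all $p\in(1,\infty]$ and $R>0$ we have
  \begin{equation}\label{cor1}
    \limsup_{t\nearrow T}\Big\{(T-t)^{\frac14(1-\frac1p)}\|u(\cdot,t)\|_{L^p(B_R(x_0)\cap\Om)}\Big\}\ge\eps_0.
  \end{equation}
\end{cor}

\noindent
{\bf Main ideas.}\quad
If the local entropy is at most a small multiple of $\ln\frac{T}{T-t}$, then the mass above the level
$h(t)=(T-t)^{-1/4}$ is at most a small number $\eps$. Suppose that this is so in a cylinder around $x_0$.
Let $d$ be the parabolic distance to the base of the cylinder and to the sphere bounding it, and let
$N=1+\max d|\na v|$, the maximum being taken up to some time $t_1<T$. We show that
\[
  d^2(u-2h)\le c\,\eps N^2
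  \qquad\text{and}\qquad
  N\le C+c\,\eps N,
\]
where $c$ depends only on $\Om$, and $C$ depends on the solution but not on $t_1$. The first inequality
(Lemma \ref{lemu}) comes from the first equation in \eqref{0}, read as a linear equation with drift $\na v$.
The second (Lemma \ref{lemv}) follows on inserting the first into the Duhamel formula for $v$. The part of $u$ below
$2h$ contributes only to $C$, because $h$ grows slowly. The total mass also enters only through $C$, which is why
the smallness required of $\eps$ depends on $\Om$ alone. For small $\eps$, therefore, $N$ stays bounded as
$t_1\nearrow T$. The first inequality holds equally with $h$ replaced by $0$ and $\eps$ by the total mass, and then
it bounds $u$ near $x_0$.

The individual devices are known. Estimating the mass above a level by the entropy is done in \cite{BHN} and
\cite{NSS}, and a level growing like a small power of $(T-t)^{-1}$ is implicit in \cite[Lemmas 2.2 and 3.3]{HW}.
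The principle that small local mass prevents blow-up is familiar, especially for parabolic-elliptic systems
(\cite{SS}, \cite[Section 3]{CLW}), and localized heat semigroup estimates were applied to blow-up points of \eqref{0}
in \cite{MS}. Maximizing a quantity weighted by the distance to the boundary is a standard step in interior
estimates and $\eps$-regularity theory (\cite[Chapter 6]{GT}, \cite{Schoen}; cf.~also \cite{PQS}), and we split a
potential in the manner of \cite{Hedberg}. What this note adds is the observation that, when applied to $u-2h$,
these devices suffice for Theorem \ref{main}.

\section{Preliminaries}

From now on, $(u,v)$ is a solution as in Proposition \ref{prop0} with $T<\infty$. Integrating the first equation
gives
\begin{equation}\label{mass}
  \io u(\cdot,t)=m:=\io u_0\qquad\text{for all } t\in(0,T).
\end{equation}

\subsection{The Neumann heat kernel}

Let $G=G(x,y,\sigma)$ be the Neumann heat kernel of $\Om$. It is smooth and nonnegative on
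$\bom\times\bom\times(0,\infty)$, symmetric in $x$ and $y$, and solves the heat equation with homogeneous
Neumann conditions in $(y,\sigma)$. Moreover, $\io G(x,y,\sigma)\,dy=1$, and
$\io G(x,y,\sigma)\phi(y)\,dy\to\phi(x)$ as $\sigma\searrow0$ for all $\phi\in C^0(\bom)$ and $x\in\bom$.
We use the classical Gaussian bounds: there is $c_1=c_1(\Om)>0$ such that
\begin{equation}\label{gauss}
  G(x,y,\sigma)+\sqrt{\sigma}\,|\na_xG(x,y,\sigma)|\le\frac{c_1}{\sigma}\,e^{-\frac{|x-y|^2}{c_1\sigma}}
  \qquad\text{for all } x,y\in\bom \text{ and } \sigma\in(0,1]
\end{equation}
(\cite[Theorem 2.2]{Mora}; see also \cite[Section 3.2]{Davies} for $G$ and \cite{WY} for $\na_xG$).
Only the following consequences are needed.

\begin{lem}\label{lemG}
  There is $K=K(\Om)\ge1$ such that for all $x,y\in\bom$ and $\sigma\in(0,1]$,
  \begin{equation}\label{G1}
    G\le\frac{K}{\sigma},\qquad |\na_xG|\le\frac{K}{\max\{\sqrt\sigma,|x-y|\}^3},
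  \end{equation}
  and
  \begin{equation}\label{G2}
    \io|\na_xG|\,dy+\io|\na_yG|\,dy+\int_{\pO}G\,dS_y\le\frac{K}{\sqrt\sigma}.
  \end{equation}
\end{lem}

\begin{proof}
  Since $\xi^3e^{-\xi^2/c_1}$ is bounded for $\xi\ge0$, \eqref{G1} follows from \eqref{gauss}. By symmetry,
  \eqref{gauss} also holds with $\na_y$ in place of $\na_x$, so that each of the first two integrals in \eqref{G2}
  is at most $\pi c_1^2\sigma^{-1/2}$. By the trace embedding $W^{1,1}(\Om)\hookrightarrow L^1(\pO)$, the third is
  at most a constant multiple of $1+\pi c_1^2\sigma^{-1/2}$.
\end{proof}

\subsection{A local pointwise inequality for $u$}

Testing the first equation against a truncated heat kernel gives an estimate in the cylinders
\[
  Z_r(x,t):=\overline{B_r(x)\cap\Om}\times[t-r^2,t].
\]
A radial cut-off suffices even near $\pO$, because \eqref{G2} controls the boundary term.

\begin{lem}\label{lemloc}
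  Let $x\in\bom$, $r\in(0,1]$ and $r^2<t<T$, and suppose that with some $S>0$ and $N\ge1$ we have
  $u\le S$ and $|\na v|\le\frac Nr$ in $Z_r(x,t)$. Then for all $H\ge0$ and $\tau\in(0,r^2]$,
  \begin{equation}\label{loc}
    u(x,t)\le H+\frac K\tau\int_{B_r(x)\cap\Om}\big(u(\cdot,t-\tau)-H\big)_+ +42KSN\frac{\sqrt\tau}{r}.
  \end{equation}
\end{lem}

\begin{proof}
  The function $\zeta(y):=\big(1-\frac{|y-x|^2}{r^2}\big)_+^3$ belongs to $C^2(\R^2)$, vanishes outside $B_r(x)$,
  and satisfies $0\le\zeta\le1=\zeta(x)$, $|\na\zeta|\le\frac2r$ and $|\Delta\zeta|\le\frac{12}{r^2}$.
  Let $g(y,s):=G(x,y,t-s)$ for $s\in[t-\tau,t)$. As $g_s=-\Delta g$ in $\Om$ and $\frac{\pa g}{\pa\nu}=0$ on $\pO$,
  two integrations by parts show that
  \begin{align*}
    \frac{d}{ds}\io u\zeta g
    &=-\io(\na u-u\na v)\cdot\na(\zeta g)-\io u\zeta\Delta g\\
    &=\io u\,(2\na\zeta+\zeta\na v)\cdot\na g+\io u\,(\Delta\zeta+\na v\cdot\na\zeta)\,g
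      -\int_{\pO}u\,\frac{\pa\zeta}{\pa\nu}\,g\\
    &\le S\cdot\bigg\{\frac{4+N}{r}\cdot\frac{K}{\sqrt{t-s}}+\frac{12+2N}{r^2}
      +\frac2r\cdot\frac{K}{\sqrt{t-s}}\bigg\}
    \ \le\ \frac{21KSN}{r\sqrt{t-s}}.
  \end{align*}
  Here we have used \eqref{G2}, $\io g=1$, $\sqrt{t-s}\le r$ and $K,N\ge1$. By continuity of $u$, we have
  $\io u\zeta g\to u(x,t)$ as $s\nearrow t$. At $s=t-\tau$, the inequalities $u\le H+(u-H)_+$ and $g\le\frac K\tau$
  bound $\io u\zeta g$ by the first two summands on the right of \eqref{loc}. Integrating over $s\in(t-\tau,t)$
  completes the proof.
\end{proof}

\section{Time-independent local bounds for $u$ in $L^\infty$. Proof of Theorem \ref{main}}

We fix $x_0\in\bom$ and $R\in(0,1)$ such that $t_0:=T-R^2>0$, write $B:=B_R(x_0)\cap\Om$, and let
\[
  d(x,t):=\min\big\{R-|x-x_0|,\ \sqrt{t-t_0}\big\}\in[0,1),\qquad (x,t)\in\overline B\times[t_0,T).
\]
For $t_1\in(t_0,T)$ we set
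\[
  Q(t_1):=\overline B\times[t_0,t_1]\qquad\text{and}\qquad N(t_1):=1+\max_{Q(t_1)}d\,|\na v|,
\]
noting that $N(t_1)$ is finite because $0<t_0<t_1<T$. The weight has the following property:
\begin{equation}\label{d}
  \text{If $(x,t)\in Q(t_1)$ and $r:=\tfrac12d(x,t)>0$, then $Z_r(x,t)\subset Q(t_1)$ and $d\ge r$ in $Z_r(x,t)$.}
\end{equation}
Indeed, each $(y,s)\in Z_r(x,t)$ satisfies $R-|y-x_0|\ge2r-r$ and $s-t_0\ge4r^2-r^2$.
We examine the consequences of the hypothesis that
\begin{equation}\label{H}
  \int_B\big(u(\cdot,t)-h(t)\big)_+\le\mu\qquad\text{for all } t\in[t_0,T),
  \tag{H}
\end{equation}
where $\mu>0$, and where $h:[t_0,T)\to[0,\infty)$ is continuous and nondecreasing.
With $K$ from Lemma \ref{lemG}, we define two constants which depend only on $\Om$:
\begin{equation}\label{const}
  \Lambda:=1000K^{\frac32}\qquad\text{and}\qquad\eps_0:=\frac{1}{16K\Lambda}.
\end{equation}

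\subsection{A weighted bound for $u$ in terms of $\na v$}

The first step does not require $\mu$ to be small.

\begin{lem}\label{lemu}
  If \eqref{H} holds, then for each $t_1\in(t_0,T)$,
  \begin{equation}\label{u1}
    d^2\cdot(u-2h)\le\Lambda^2\mu N^2(t_1)\qquad\text{in } Q(t_1).
  \end{equation}
\end{lem}

\begin{proof}
  Write $N:=N(t_1)$, and let the left-hand side of \eqref{u1} attain its maximum $W$ over $Q(t_1)$ at $(x,t)$.
  We may assume that $W>0$. Then $r:=\frac12d(x,t)$ is positive, and
  \[
    M:=u(x,t)=2h(t)+\frac{W}{4r^2}.
  \]
  By \eqref{d} and the monotonicity of $h$,
  \[
    u\le2h(t)+\frac{W}{r^2}\le4M\qquad\text{and}\qquad|\na v|\le\frac Nr\qquad\text{in } Z_r(x,t).
  \]
  We apply Lemma \ref{lemloc} with $S:=4M$, $H:=h(t)$ and $\sqrt\tau:=\frac{r}{336KN}$. Since $H\ge h(t-\tau)$ and
  $B_r(x)\cap\Om\subset B$, the integral in \eqref{loc} is at most $\mu$ by \eqref{H}, so that
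  \[
    M\le h(t)+\frac{K\mu}{\tau}+\frac M2.
  \]
  Therefore
  \[
    W=4r^2\big(M-2h(t)\big)\le\frac{8K\mu r^2}{\tau}=8\cdot336^2K^3\mu N^2\le\Lambda^2\mu N^2.\qedhere
  \]
\end{proof}

\subsection{A time-independent weighted bound for $\na v$}

For small $\mu$ and slowly growing $h$, the second equation turns \eqref{u1} into a bound for $N$.

\begin{lem}\label{lemv}
  If \eqref{H} holds with $h(t)=(T-t)^{-\frac14}$ and $\mu=\eps_0$, then $\sup_{t_1\in(t_0,T)}N(t_1)<\infty$.
\end{lem}

\begin{proof}
  Let $t_1\in(t_0,T)$ and $N:=N(t_1)$. Take any $(x,t)\in Q(t_1)$ with $r:=\frac12d(x,t)>0$, and write
  $Z:=Z_r(x,t)$. We differentiate the Duhamel formula
  \[
    v(x,t)=e^{-(t-t_0)}\io G(x,y,t-t_0)v(y,t_0)\,dy+\int_{t_0}^te^{-(t-s)}\io G(x,y,t-s)u(y,s)\,dy\,ds,
  \]
  as is permitted by \eqref{G2} and the boundedness of $u$ in $\bom\times[t_0,t]$. Since
  \[
    u\le f_1+f_2+f_3,\qquad\text{where}\quad f_1:=(1-\chi_Z)\,u,\quad f_2:=2h,\quad f_3:=\chi_Z\,(u-2h)_+
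  \]
  and $\chi_Z$ is the indicator function of $Z$, and since $2r\le\sqrt{t-t_0}\le1$, we obtain
  \begin{equation}\label{v1}
    |\na v(x,t)|\le\frac{K\|v(\cdot,t_0)\|_{L^\infty(\Om)}}{2r}+I_1+I_2+I_3,\qquad
    I_j:=\int_{t_0}^t\io|\na_xG(x,y,t-s)|\,f_j\,dy\,ds.
  \end{equation}
  We write $\sigma=t-s$. Outside $Z$ we have $\max\{\sqrt\sigma,|x-y|\}\ge r$, whence by \eqref{G1} and \eqref{mass},
  \[
    I_1\le Km\int_0^\infty\frac{d\sigma}{\max\{\sqrt\sigma,r\}^3}=\frac{3Km}{r}.
  \]
  Next, $h(s)\le\sigma^{-\frac14}$, so that by \eqref{G2},
  \[
    I_2\le2K\int_0^1\sigma^{-\frac34}\,d\sigma=8K.
  \]
  Finally, $\io f_3(\cdot,s)\le\eps_0$ by \eqref{H}, while Lemma \ref{lemu} and \eqref{d} give
  $f_3\le\eps_0a^2$ with $a:=\frac{\Lambda N}{r}$. We combine the pointwise bound with \eqref{G2} when
  $\sigma<a^{-2}$, and the integral bound with \eqref{G1} otherwise. In view of \eqref{const}, this yields
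  \[
    I_3\le K\eps_0\cdot\bigg\{a^2\int_0^{a^{-2}}\sigma^{-\frac12}\,d\sigma
      +\int_{a^{-2}}^\infty\sigma^{-\frac32}\,d\sigma\bigg\}=4K\eps_0a=\frac{N}{4r}.
  \]
  Multiplying \eqref{v1} by $d(x,t)=2r\le1$, we arrive at
  \[
    d(x,t)\,|\na v(x,t)|\le C+\frac N2,\qquad\text{where}\quad C:=K\|v(\cdot,t_0)\|_{L^\infty(\Om)}+6Km+8K.
  \]
  This is trivially true also where $d=0$. Hence $N\le1+C+\frac N2$, and as $N$ is finite, it follows that
  $N\le2+2C$, independently of $t_1$.
\end{proof}

\subsection{A time-independent local bound for $u$. Conclusion}

A second application of Lemma \ref{lemu} now excludes blow-up.

\begin{proof}[Proof of Proposition \ref{conc}]
  Take $\eps_0$ from \eqref{const}, and suppose that \eqref{conc1} fails for some $x_0\in\B$ and $R>0$.
  Decreasing $R$ shrinks both $B_R(x_0)$ and $[T-R^2,T)$. We may thus assume that $R<\min\{1,\sqrt T\}$, and that
  \eqref{H} holds with $h(t)=(T-t)^{-\frac14}$ and $\mu=\eps_0$. By Lemma \ref{lemv},
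  $N_\star:=\sup_{t_1\in(t_0,T)}N(t_1)$ is finite.

  According to \eqref{mass}, \eqref{H} also holds with $h\equiv0$ and $\mu=m$. For this choice, Lemma \ref{lemu} gives
  $d^2u\le\Lambda^2mN_\star^2$ in $\overline B\times[t_0,T)$. Since $d\ge\frac R2$ in
  $(B_{R/2}(x_0)\cap\Om)\times[t_0+\frac{R^2}{4},T)$, the function $u$ is bounded in this set. This contradicts
  $x_0\in\B$.
\end{proof}

The remaining statements follow from elementary inequalities for real numbers.

\begin{proof}[Proof of Theorem \ref{main}]
  For $\xi>0$ and $H\ge1$ we have $\xi\ln\xi\ge(\xi-H)_+\ln H-\frac1e$, as is seen by treating the cases $\xi>H$ and
  $\xi\le H$ separately. Hence for $x_0\in\B$, $R>0$ and all $t\in(0,T)$ with $T-t\le1$,
  \[
    \int_{B_R(x_0)\cap\Om}u\ln u\ \ge\ \frac14\ln\frac{1}{T-t}\cdot
    \int_{B_R(x_0)\cap\Om}\Big(u-(T-t)^{-\frac14}\Big)_+-\frac{|\Om|}{e}.
  \]
  As $t\nearrow T$, we have $\ln\frac{T}{T-t}\to\infty$ and $\ln\frac1{T-t}\big/\ln\frac{T}{T-t}\to1$.
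  By Proposition \ref{conc}, the upper limit in \eqref{main1} is therefore at least $\frac{\eps_0}{4}$, and the
  theorem holds with $\delta_0:=\frac{\eps_0}{5}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
  For $p<\infty$ we use $H^{1-p}\xi^p\ge(\xi-H)_+$ with $\xi=u$ and $H=(T-t)^{-\frac14}$. By \eqref{conc1}, the upper
  limit in \eqref{cor1} is then at least $\eps_0^{1/p}\ge\eps_0$. For $p=\infty$ it is at least $1$, because
  \eqref{conc1} forces $\|u(\cdot,t)\|_{L^\infty(B_R(x_0)\cap\Om)}>(T-t)^{-\frac14}$ along a sequence $t\nearrow T$.
\end{proof}

\noindent
{\bf Remark.}\quad
By \eqref{conc1} and \eqref{mass} we have $m\ge\eps_0$ and hence $\frac{\delta_0}{m}<\frac14$. Thus \eqref{cor1}
remains true with $\frac{\delta_0}{m}$ in place of $\frac14$, which is the form stated in \cite[Corollary 1.4]{HW}.

\end{document}
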